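\documentclass[preprint,aps,amsmath,nofootinbib,tightenlines]{revtex4}
\usepackage{amsmath,amsfonts,amssymb,bm}

\begin{document}
\title{Exact membrane paradigm of dynamical and rotating black holes in Chern-Simons modified gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct the membrane paradigm of Chern-Simons modified gravity without any symmetry assumption or expansion in the coupling. On a timelike stretched horizon, the relation between membrane and bulk stress tensors acquires a force quadratic in the extrinsic curvature. No local stress tensor can remove this force, so the relation known for static spherical spacetimes has no general extension of the same form. On an arbitrary null hypersurface, the constraints become the exact energy and Navier-Stokes equations of a fluid with finite, explicit densities and stress. Besides the bulk matter and the scalar, the fluid feels a single anomalous force, which is also irremovable. We deduce an exact entropy balance and the Hall viscosity of rotating horizons, and apply the latter to the Kerr black hole.
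\end{abstract}

\maketitle

\section{Introduction}\label{sect-intro}
In Einstein gravity, the constraints on a black hole horizon can be read as the energy and Navier-Stokes equations of a viscous fluid \cite{Damour82,Price86,Thorne86}. This membrane paradigm needs no symmetry and holds at full nonlinear order \cite{Gourgoulhon05}. Parikh and Wilczek obtained its stress tensor from the surface variation of the action \cite{Parikh97}, and their method was carried over to $f(R)$ and Lovelock theories \cite{Chatterjee10,Jacobson11,Kolekar11}. The same fluid can be defined directly on the null horizon \cite{Donnay19,Chandrasekaran21}.

Chern-Simons modified gravity \cite{Jackiw03,Alexander09} couples a scalar $\phi$ to the Pontryagin density and has third-order field equations. Its membrane paradigm was taken up by Zhao and Wang \cite{Zhao15}. Their fluid equations rest on a relation between membrane and bulk stress tensors, which they proved for static spherical metrics and left open in general. They also announced a Hall viscosity, which diverges unless $\phi$ vanishes at the horizon.

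The other results known to us cover special situations or other theories. For constant $\phi$, when the field equations are Einstein's, the surface terms were studied on stretched horizons \cite{Fischler15} and on null hypersurfaces \cite{NullTop25}. For planar black branes, the Hall viscosity of the dual fluid was computed in the gradient expansion \cite{Saremi11,Cai12}; see \cite{Yun26} for a recent Carrollian reading. Copetti and Fern\'andez-Pend\'as analyzed timelike membranes in five-dimensional theories with a gravitational anomaly, and stressed the role of extrinsic curvature in the constraints \cite{Copetti17}. In the parity-even scalar-Gauss-Bonnet theory, the linear membrane response of static black holes is given in \cite{Jin26}.

In this article we treat an arbitrary metric and an arbitrary $\phi$, and obtain three results.
\begin{enumerate}
\item The general membrane-bulk relation is equation \eqref{mbrel}. It contains an extra force that no local stress tensor can absorb. The question left open in \cite{Zhao15} thus has a negative answer.
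\item On every null hypersurface, the constraints are exactly the fluid equations \eqref{energy} and \eqref{NS}, with the stress \eqref{stress}. This is our main result.
\item The Hall viscosity is finite on any regular horizon. For a stationary axisymmetric black hole it is given by equation \eqref{Hall2}.
\end{enumerate}

Section \ref{sect-time} deals with the stretched horizon and section \ref{sect-null} with the null horizon. In section \ref{sect-stat} we specialize to stationary black holes, compare with \cite{Zhao15,Saremi11}, and work out the Kerr example. Section \ref{sect-outl} lists what remains open. Two calculations are placed in the appendices.

\section{Membrane paradigm on a general stretched horizon}\label{sect-time}
\subsection{Geometric notations and conventions}
Our signature is $(-+++)$, and
\begin{equation}
[\nabla_c,\nabla_d]V^a=R^a{}_{bcd}V^b,\qquad {}^*\!R_{abcd}=\tfrac12\epsilon_{cd}{}^{ef}R_{abef},\qquad \epsilon_{tr\vartheta\varphi}=\sqrt{-g}.
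\end{equation}
A vector written as a subscript is contracted, as in $T_{in}=T_{ia}n^a$. The action and field equations are
\begin{equation}\label{action}
S=\frac{1}{16\pi G}\int d^4x\sqrt{-g}\left(R+\frac14\phi\,{}^*\!RR\right)+S_{m},\qquad G_{ab}+C_{ab}=8\pi GT_{ab},
\end{equation}
where ${}^*\!RR={}^*\!R^{a}{}_{b}{}^{cd}R^b{}_{acd}$ and $\phi$ is the $\theta_{CS}$ of \cite{Zhao15}. Any kinetic or potential term of $\phi$ is counted in $S_m$ and $T_{ab}$. Hence the dynamical and nondynamical theories are both covered.

The stretched horizon $\mathcal S$ is any timelike hypersurface, with unit normal $n^a$ pointing to the exterior. Its indices are $i,j,p,q,s$. It has metric $h_{ij}$, covariant derivative $\mathcal D_i$, volume form $\epsilon_{ijp}=n^a\epsilon_{aijp}$ and extrinsic curvature $K_{ij}=\nabla_in_j$.

\subsection{Membrane stress tensor from action principle}
We vary an orthonormal coframe $e^a$, as is often done for the three-dimensional Cotton tensor \cite{Garcia03}. Let $\Gamma^{ab}$ be the Levi-Civita connection forms and $\mathbf R_{ab}$ the curvature forms. The Chern-Simons Lagrangian is $L_{CS}=\phi\,\mathbf R^{ab}\wedge\mathbf R_{ab}/32\pi G$. Define
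\begin{equation}\label{Sigma}
\Sigma_{abc}=-{}^*\!R_{abcd}\nabla^d\phi,\qquad \mu_{abc}=\Sigma_{acb}+\Sigma_{bca}-\Sigma_{abc}.
\end{equation}
The first tensor is a spin current, $d\phi\wedge\mathbf R_{ab}=\Sigma_{ab}{}^c\,i_c\bm\epsilon$, and $\nabla^c\Sigma_{abc}=0$ by the Bianchi identity. The second obeys
\begin{equation}\label{muprop}
\mu_{abc}=-\mu_{acb},\qquad \mu_{bac}-\mu_{abc}=2\Sigma_{abc}.
\end{equation}

Write $\delta e_a=\delta e_{ab}e^b$ and $\delta\Gamma_{ab}=\delta\Gamma_{cab}e^c$. Since the torsion stays zero, $\nabla_c\delta e_{ab}+\delta\Gamma_{cab}$ is symmetric in $b$ and $c$. Together with \eqref{muprop}, this gives at fixed $\phi$
\begin{eqnarray}
\nonumber16\pi G\,\delta L_{CS}&=&d(\phi\,\delta\Gamma^{ab}\wedge\mathbf R_{ab})+\Sigma^{abc}\delta\Gamma_{cab}\,\bm\epsilon\\
&=&d(\phi\,\delta\Gamma^{ab}\wedge\mathbf R_{ab})+\mu^{abc}\nabla_c\delta e_{ab}\,\bm\epsilon.
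\end{eqnarray}
One more integration by parts yields the usual symmetric C-tensor in its divergence form,
\begin{equation}\label{Cdiv}
C_{ab}=\tfrac12\nabla^c\mu_{abc}=\nabla^c\left({}^*\!R_{c(ab)d}\nabla^d\phi\right).
\end{equation}

Following \cite{Parikh97}, we require a surface action to cancel the variation of the exterior action on $\mathcal S$. In a frame adapted to $\mathcal S$, and with the known Einstein part included,
\begin{equation}
\delta S^{surf}=\int_{\mathcal S}d^3x\sqrt{-h}\,t^{ij}\delta e_{ij}+\frac{1}{16\pi G}\int_{\mathcal S}\phi\,\delta\Gamma^{ab}\wedge\mathbf R_{ab},
\end{equation}
where
\begin{equation}\label{tij}
8\pi G\,t_{ij}=Kh_{ij}-K_{ij}-\tfrac12\mu_{inj},\qquad \mu_{inj}=2\Sigma_{n(ij)}+\Sigma_{ijn}.
\end{equation}
We take the coefficient $t_{ij}$ of the frame variation as the stress tensor. Its antisymmetric part is the flux of spin through the membrane. Like the field equations, it is unchanged by a constant shift of $\phi$.

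\subsection{Membrane-bulk relation}\label{subsect-mbrel}
We will prove that on any $\mathcal S$
\begin{equation}\label{mbrel}
\mathcal D^jt_{ij}=-T_{in}+f_i,\qquad f_i=\frac{1}{8\pi G}\,\epsilon^{pqs}(\mathcal D_p\phi)\,K_i{}^j\,\mathcal D_qK_{sj}.
\end{equation}

Let a hypersurface be given by $r=0$, with normal $\nu=dr$. For an antisymmetric tensor $P^{bc}$, the expression $\nu_b\nabla_cP^{bc}=(-g)^{-1/2}\partial_c(\sqrt{-g}P^{rc})$ contains only tangential derivatives. Taking $P^{bc}=\xi^a\mu_a{}^{bc}$ and using \eqref{Cdiv}, we get
\begin{equation}\label{proj}
2C_{\xi\nu}=\mathrm{div}\left(\xi^a\mu_{a\nu}{}^c\right)-\mu_{a\nu}{}^c\nabla_c\xi^a .
\end{equation}
Here div is the intrinsic divergence with the measure $\sqrt{-g}$. This identity holds for timelike and null hypersurfaces alike.

On $\mathcal S$, use Gaussian normal coordinates and a tangent vector $\xi$. The normal part of $\nabla_j\xi$ is $-K_{ji}\xi^in$, and $\mu_{nnj}=2\Sigma_{njn}$. Thus
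\begin{equation}
C_{in}=\tfrac12\mathcal D^j\mu_{inj}+K_i{}^j\Sigma_{njn}.
\end{equation}
The Codazzi equation $R_{jnqs}=2\mathcal D_{[q}K_{s]j}$ gives $\Sigma_{njn}=\epsilon^{pqs}\mathcal D_p\phi\,\mathcal D_qK_{sj}$. Its trace gives $\mathcal D^j(Kh_{ij}-K_{ij})=-G_{in}$. Combining these with \eqref{action} proves \eqref{mbrel}.

The force $f_i$ vanishes in any geometry if $\phi$ is constant along $\mathcal S$. It vanishes for any $\phi$ if $\mathcal D_{[q}K_{s]j}=0$. The second case includes the surfaces of constant radius in static spherical spacetimes, so we recover the relation of \cite{Zhao15}.

One might hope that a better stress tensor would dispose of $f_i$. This is impossible, even if we allow the membrane a scalar charge. Call a quantity local if its value at a point depends on finitely many derivatives of $g_{ab}$ and $\phi$ at that point.

\emph{There are no local quantities $\hat t_{ij}$ and $\hat J$, with $\hat t_{ij}$ symmetric or not, such that}
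\begin{equation}\label{nogo}
8\pi G\,\mathcal D^j\hat t_{ij}=-(G_{in}+C_{in})+\hat J\,\mathcal D_i\phi
\end{equation}
\emph{holds for all $g_{ab}$ and $\phi$.}

To see this, take $\phi=ct$ with $c\ne0$, and near $r=0$
\begin{equation}
ds^2=dr^2-dt^2+dx^2+dy^2+4r\,dt\left(\partial_xb\,dx+b\,dy\right),
\end{equation}
where $b(t,x,y)$ is nonzero, smooth and compactly supported. The membrane $r=0$ is intrinsically flat, with $K_{tx}=\partial_xb$, $K_{ty}=b$ and no other independent components. Let $\hat t^{\,0}_{ij}$ be the value of $\hat t_{ij}$ for $b=0$. By locality $t-\hat t+\hat t^{\,0}$ has compact support. Since $\mathcal D_x\phi=0$, equations \eqref{mbrel} and \eqref{nogo} give $\partial^j(t-\hat t+\hat t^{\,0})_{xj}=f_x$. Hence $\int f_x=0$. But
\begin{equation}
8\pi G\int d^3x\,f_x=-c\int d^3x\,\partial_xb\,(\partial_xb-\partial_x\partial_yb)=-c\int d^3x\,(\partial_xb)^2\neq0,
\end{equation}
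which is a contradiction.

If $\phi$ is dynamical, imposing its wave equation and the derivatives of that equation on $\mathcal S$ does not help. They only fix the second and higher normal derivatives of $\phi$, locally, and $f_i$ does not depend on these.

The result also restricts the variational principle. By Noether's theorem, a covariant boundary term that leaves only $\delta h_{ij}$ and $\delta\phi$ in the variation would imply \eqref{nogo}. So no such term exists for general $\phi$. The term $\phi\,\epsilon^{ijp}K_i{}^q\mathcal D_jK_{pq}$ of Grumiller, Mann and McNees \cite{Grumiller08} works when $\phi$ is constant along the boundary. Otherwise its variation leaves a remainder proportional to $\epsilon^{ijp}(\mathcal D_j\phi)K_i{}^q\delta K_{pq}$.

\section{Membrane paradigm on the null horizon}\label{sect-null}
The obstruction above involves $K_{ij}$. On a null hypersurface, the expansion and shear are fixed by the intrinsic metric, and we will see that most of the obstruction can then be absorbed.

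\subsection{Horizon geometry}
Let $\mathcal H$ be a smooth null hypersurface, sliced by spacelike surfaces of constant $v$ with metric $\gamma_{AB}$. The coordinates $x^A$ are constant along the generators $l=\partial_v$. A dot or $\partial_v$ acts on coordinate components. The second null normal $k$ of the slices has $l\cdot k=-1$, and $\epsilon_{AB}=k^al^b\epsilon_{abAB}$.

The connection along $\mathcal H$ is described by the one-forms in
\begin{equation}
\nabla l=\omega\,l+\bm\chi^A\partial_A,\qquad \nabla k=-\omega\,k+\bm\psi^A\partial_A .
\end{equation}
Their components are
\begin{equation}
\omega=\kappa\,dv+\Omega_Adx^A,\qquad \bm\chi_A=\chi_{AB}dx^B,\qquad \bm\psi_A=\Omega_Adv+\psi_{AB}dx^B .
\end{equation}
Here $\kappa$ is the inaffinity and $\Omega_A$ is the H\'a\'{\j}i\v{c}ek field. The tensor $\chi_{AB}=\frac12\dot\gamma_{AB}=\sigma_{AB}+\frac12\theta\gamma_{AB}$ contains the shear and expansion. The symmetric tensor $\psi_{AB}$ is its counterpart for $k$.

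Projecting $\nabla$ onto the slices gives a connection that preserves $\gamma_{AB}$ and $\epsilon_{AB}$. Along a slice it is the Levi-Civita derivative $D_A$. Along a generator it is $D_vV_A=\dot V_A-\chi_A{}^BV_B$. With $\mathsf D$ its exterior derivative, the curvature forms pulled back to $\mathcal H$ are
\begin{eqnarray}\label{curv}
\nonumber F&\equiv&\mathbf R_{lk}=d\omega+\bm\psi_A\wedge\bm\chi^A,\\
\nonumber X_A&\equiv&\mathbf R_{Al}=\mathsf D\bm\chi_A-\omega\wedge\bm\chi_A,\\
Y_A&\equiv&\mathbf R_{Ak}=\mathsf D\bm\psi_A+\omega\wedge\bm\psi_A .
\end{eqnarray}

We write $\mathcal K$ for the Gaussian curvature of a slice, and
\begin{equation}
\phi'=-k^a\nabla_a\phi,\qquad w_A=\epsilon_A{}^BD_B\phi,\qquad \varpi=\epsilon^{AB}D_A\Omega_B,\qquad \tilde\sigma_{AB}=\epsilon^C{}_{(A}\sigma_{B)C}.
\end{equation}
The tensor $\tilde\psi_{AB}$ is defined in the same way as $\tilde\sigma_{AB}$, whose sign agrees with \cite{Zhao15}.

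For a two-form $\alpha$ on $\mathcal H$, define $\langle\alpha\rangle$ by $d\phi\wedge\alpha=\langle\alpha\rangle\,\bm\epsilon_{\mathcal H}$, with $\bm\epsilon_{\mathcal H}=\sqrt\gamma\,dv\wedge dx^1\wedge dx^2$. Then
\begin{equation}\label{bracket}
\langle\alpha\rangle=\tfrac12\dot\phi\,\epsilon^{AB}\alpha_{AB}+w^A\alpha_{vA},\qquad \Sigma_{abl}=-\langle\mathbf R_{ab}\rangle .
\end{equation}
Two scalars will act as sources. They are defined by
\begin{equation}\label{Abeta}
\mathcal A=\langle d\omega\rangle=\dot\phi\,\varpi+w^A(\dot\Omega_A-D_A\kappa),\qquad \beta\,\bm\epsilon_{\mathcal H}=\bm\psi^A\wedge X_A .
\end{equation}
Finally we introduce
\begin{eqnarray}\label{NPiXi}
\nonumber N_{AB}&=&\Omega_Aw_B+\dot\phi\,\psi_{AC}\epsilon^C{}_B,\qquad \Pi_{AB}=N_{(AB)},\\
\Xi_{AB}&=&\gamma_{BC}(\partial_v+\theta)\Pi_A{}^C-\chi_A{}^CN_{CB}.
\end{eqnarray}

\subsection{Membrane fluid equations}\label{subsect-flueq}
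\emph{For any $g_{ab}$, $\phi$, $\mathcal H$ and slicing, the $ll$ and $lA$ components of the field equations are equivalent to}
\begin{eqnarray}
(\partial_v+\theta)\rho+D_Aj^A+\tau^{AB}\chi_{AB}&=&T_{ll}+\frac{\kappa\,\mathcal A+\beta\,\dot\phi}{8\pi G},\label{energy}\\
(\partial_v+\theta)\pi_A+D^B\tau_{AB}&=&-T_{lA}-\frac{\Omega_A\,\mathcal A+\beta\,D_A\phi}{8\pi G},\label{NS}
\end{eqnarray}
\emph{where the energy density, energy flux, momentum density and stress are}
\begin{eqnarray}\label{fluid}
\nonumber8\pi G\,\rho&=&-\theta+\mathcal A,\\
\nonumber8\pi G\,j_A&=&\langle X_A\rangle,\\
\nonumber8\pi G\,\pi_A&=&-\Omega_A+\tfrac12\mu_{Alk}-D^B\Pi_{AB}+\chi_A{}^B\psi_{BC}w^C,\\
8\pi G\,\tau_{AB}&=&(\kappa+\theta)\gamma_{AB}-\chi_{AB}-\tfrac12\mu_{AlB}+\Xi_{AB}.
\end{eqnarray}
All these quantities are finite on a regular horizon and involve $\phi$ only through its derivatives. The $\beta$ terms are the force on a surface scalar charge. We call the $\mathcal A$ terms the anomalous force.

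For the proof, apply \eqref{proj} in Gaussian null coordinates, where $\nu=l$ and $\sqrt{-g}=\sqrt\gamma$ on $\mathcal H$. It becomes
\begin{equation}\label{projnull}
2C_{\xi l}=-(\partial_v+\theta)\mu_{\xi lk}+D^B\mu_{\xi lB}+\mu_{alk}\nabla_l\xi^a-\mu_{al}{}^B\nabla_B\xi^a .
\end{equation}
We use it for $\xi=l$, and for $\xi=\xi^A\partial_A$ with $\dot\xi^A=0$. In the second case
\begin{equation}
\nabla_l\xi=\xi^A(\Omega_Al+\chi_A{}^B\partial_B),\qquad \nabla_B\xi=(D_B\xi^A)\partial_A+\xi^A(\chi_{AB}k+\psi_{AB}l).
\end{equation}
Equations \eqref{Sigma}, \eqref{muprop} and \eqref{bracket} give
\begin{equation}
\mu_{llk}=-2\langle F\rangle,\qquad \mu_{llB}=2\langle X_B\rangle,\qquad \mu_{Blk}-\mu_{klB}=-2\langle Y_B\rangle .
\end{equation}
Substituting these in \eqref{projnull}, we find
\begin{eqnarray}\label{Cnull}
\nonumber C_{ll}&=&(\partial_v+\theta)\langle F\rangle+D^B\langle X_B\rangle-\tfrac12\chi^{AB}\mu_{AlB}-\Phi(l),\\
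-C_{lA}&=&\tfrac12(\partial_v+\theta)\mu_{Alk}-\tfrac12D^B\mu_{AlB}+\Phi(\partial_A),
\end{eqnarray}
where
\begin{equation}\label{Phi}
\Phi(\xi)=\omega(\xi)\langle F\rangle+\bm\chi^A(\xi)\langle Y_A\rangle+\bm\psi^A(\xi)\langle X_A\rangle .
\end{equation}

The force $\Phi$ is the null analog of $f_i$. The essential step is that all of it, apart from two terms, can be moved into the densities and the stress. Appendix \ref{app-Phi} shows that
\begin{eqnarray}\label{Phisplit}
\nonumber\Phi(l)&=&\kappa\mathcal A+\beta\dot\phi+(\partial_v+\theta)(\Pi^{AB}\chi_{AB})-\Xi^{AB}\chi_{AB},\\
\Phi(\partial_A)&=&\Omega_A\mathcal A+\beta D_A\phi+(\partial_v+\theta)\left(\chi_A{}^B\psi_{BC}w^C-D^B\Pi_{AB}\right)+D^B\Xi_{AB},
\end{eqnarray}
and also that $\langle F\rangle=\mathcal A+\Pi^{AB}\chi_{AB}$. The same tensor $\Xi_{AB}$ appears in both lines, so one stress serves both fluid equations.

It remains to add the Raychaudhuri and Damour identities \cite{Gourgoulhon05},
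\begin{eqnarray}
\nonumber G_{ll}&=&-\dot\theta+\kappa\theta-\chi_{AB}\chi^{AB},\\
G_{lA}&=&(\partial_v+\theta)\Omega_A-D_A(\kappa+\theta)+D^B\chi_{AB}.
\end{eqnarray}
The sums $G_{ll}+C_{ll}$ and $G_{lA}+C_{lA}$ then give \eqref{energy} and \eqref{NS}, which completes the proof.

The stress can be written entirely in terms of horizon data. As derived in appendix \ref{app-stress},
\begin{eqnarray}\label{stress}
\nonumber8\pi G\,\tau_{AB}&=&\left(\kappa+\tfrac12\theta\right)\gamma_{AB}-\sigma_{AB}+\left[\phi'(D_v+\theta-\kappa)+\Omega^CD_C\phi\right]\tilde\sigma_{AB}\\
\nonumber&&+\,w_{(A}\left(2\dot\Omega_{B)}-D_{B)}\kappa\right)+\Omega_{(A}\epsilon_{B)}{}^CD_C\dot\phi+\dot\phi\,\epsilon_{(A}{}^C\left(D_{B)}+\Omega_{B)}\right)\Omega_C\\
\nonumber&&+\left[\ddot\phi+\dot\phi\,(2D_v+\kappa+\theta)\right]\tilde\psi_{AB}\\
&&+\,\tfrac12\left[\dot\phi\,\mathcal K-(D^C\phi)\left(D^D\chi_{CD}-D_C\theta\right)\right]\epsilon_{AB}.
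\end{eqnarray}
No term has been dropped here. The last line is a torque density, and it depends only on the intrinsic geometry and $\phi$.

\subsection{The anomalous force}\label{subsect-anom}
\emph{No choice of local $\hat\pi_A$, $\hat\tau_{AB}$ and $\hat\beta$ turns \eqref{NS} into an equation without the anomalous force, valid for all $g_{ab}$ and $\phi$.}

As in section \ref{subsect-mbrel}, the equation is understood as an identity, with $8\pi GT_{lA}$ standing for $G_{lA}+C_{lA}$. Take $\phi=cv$ and the hypersurface $r=0$ of
\begin{equation}
ds^2=2\,dv\,dr-4r\,\Omega_Adx^Adv+dx^2+dy^2,\qquad \Omega_Adx^A=\partial_xb\,dx+b\,dy,
\end{equation}
with $b(v,x,y)$ nonzero, smooth and compactly supported. Then $\kappa=\chi_{AB}=D_A\phi=0$ and $\mathcal A=c\,\varpi$. Suppose the hatted quantities existed. Subtract their equation from \eqref{NS}, and subtract also the same difference at $b=0$. This exhibits $\Omega_x\mathcal A$ as the divergence of a compactly supported current. That is impossible, because $\int\Omega_x\mathcal A=c\int(\partial_xb)^2\ne0$.

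The example needs $\dot\phi\neq0$. Suppose instead that $\phi$ is constant along each generator, and choose $v$ so that $D_A\kappa=0$, as is always possible locally. Then $(\partial_v+\theta)w^A=0$ and $\epsilon_{AB}w^B=-D_A\phi$, so
\begin{equation}
\Omega_A\mathcal A=\tfrac12(\partial_v+\theta)\left(\Omega_A\,w^B\Omega_B\right)-\tfrac12\,\epsilon^{BC}\Omega_B\dot\Omega_C\,D_A\phi .
\end{equation}
The two terms can be absorbed in $\pi_A$ and $\beta$. In this case the momentum equation has the standard form, however strongly the horizon is sheared.

In the energy equation, the anomalous term converts area into entropy. Let the slices be closed, let $D_A\kappa=0$, and define
\begin{equation}\label{entropy}
S_{\mathcal H}(v)=\frac{1}{4G}\oint d^2x\sqrt\gamma\,\left(1-\phi\,\varpi\right).
\end{equation}
On a stationary horizon $\varpi=\frac12\epsilon^{AB}R_{lkAB}$, and this is the Wald entropy. Since $\mathcal A\,\bm\epsilon_{\mathcal H}=d(\phi\,d\omega)$, we have $\oint\sqrt\gamma\,\rho=-\dot S_{\mathcal H}/2\pi$. Integrating \eqref{energy} over a slice therefore gives
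\begin{equation}\label{heat}
\frac{\kappa\dot S_{\mathcal H}-\ddot S_{\mathcal H}}{2\pi}=\oint d^2x\sqrt\gamma\left[T_{ll}-\left(\tau^{AB}-\frac{\kappa\,\gamma^{AB}}{8\pi G}\right)\chi_{AB}+\frac{\beta\dot\phi}{8\pi G}\right].
\end{equation}
The last two terms in the integrand are of second order in the departure from a stationary horizon. At first order, \eqref{heat} thus reproduces the known linearized second law \cite{Wall15,Deo23}. Second-order corrections have been studied within effective field theory \cite{Hollands22}. Equation \eqref{heat} holds at finite amplitude and finite coupling.

\section{Application to stationary black holes}\label{sect-stat}
\subsection{Fluid quantities}
Let the background have a Killing horizon generated by $l$, with constant $\kappa$ and with $\phi$ invariant under $l$. Then $\chi_{AB}$, $\dot\Omega_A$, $\dot\phi$ and $\dot\phi'$ vanish, and the stress is a pure pressure. For small perturbations we write
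\begin{equation}
\tau_{AB}=(p-\zeta\theta)\gamma_{AB}-2\eta\,\sigma_{AB}-2\tilde\eta\,\tilde\sigma_{AB}+\cdots,
\end{equation}
where the dots stand for the remaining terms of \eqref{stress}. We read off
\begin{eqnarray}\label{Hall1}
\nonumber&&\text{Pressure: }p=\frac{\kappa}{8\pi G},\\
\nonumber&&\text{Shear and bulk viscosity: }\eta=-\zeta=\frac{1}{16\pi G},\\
&&\text{Hall viscosity: }\tilde\eta=\frac{\kappa\phi'-\Omega^AD_A\phi}{16\pi G}.
\end{eqnarray}
For a shear proportional to $e^{-i\omega_0v}$, including the term $\phi'D_v\tilde\sigma_{AB}$ replaces $\kappa$ by $\kappa+i\omega_0$ in $\tilde\eta$.

On an inhomogeneous horizon, viscosities depend on the slicing and on how terms are shared between $\pi_A$ and $\tau_{AB}$. Ours refer to the definitions \eqref{fluid}. The term $\kappa\phi'$, however, can be read from the field equation itself. In $\pi_A$, the factor $\phi'$ multiplies only $R_{lABC}$ and $R_{lklA}$, which vanish in equilibrium. Hence at constant $\kappa$ and at first order in time derivatives, $\phi'$ enters \eqref{NS} only through $D^B(\kappa\phi'\tilde\sigma_{AB})$.

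For $\kappa\neq0$ there is a preferred slicing \cite{Ashtekar01}. The shift $v\to v+f(x)$ sends $\Omega_A$ to $\Omega_A-\kappa D_Af$, so on a closed slice we can arrange $D^A\Omega_A=0$. If the slices are spheres and the fields are axisymmetric, $\Omega_A$ is then azimuthal and $\Omega^AD_A\phi=0$.

On the background we also have
\begin{equation}
l^ak^b\nabla_a\nabla_b\phi=-\kappa\phi'-\Omega^AD_A\phi,\qquad \gamma^{AB}\nabla_A\nabla_B\phi=D^2\phi .
\end{equation}
In the preferred slicing it follows that $\Box\phi=2\kappa\phi'+D^2\phi$, and so
\begin{equation}\label{Hall2}
\tilde\eta=\frac{\kappa\phi'}{16\pi G}=\frac{\Box\phi-D^2\phi}{32\pi G}.
\end{equation}
This holds at any spin and any coupling. In the dynamical theory, the scalar equation expresses $\Box\phi$ through the potential and ${}^*\!RR$, so no radial derivative of $\phi$ is needed.

\subsection{Example: black branes and Schwarzschild black hole}
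Consider the brane $ds^2=2H\,dv\,dr-r^2f\,dv^2+r^2d\vec x^{\,2}$, with $H$, $f$ and $\phi$ functions of $r$. At the horizon $\kappa=r^2\partial_rf/2H$ and $\phi'=\partial_r\phi/H$. The Hall viscosity per unit coordinate area is
\begin{equation}
r_H^2\,\tilde\eta=\frac{1}{8\pi G}\,\frac{r^4\,\partial_rf\,\partial_r\phi}{4H^2}\bigg|_{r_H}.
\end{equation}
This is equation (32) of Saremi and Son \cite{Saremi11}, with their coupling constant and its sign absorbed in $\phi$. They found it by solving the bulk equations out to the AdS boundary, and suggested that it has a membrane origin. Here it comes from the horizon constraint alone.

For the Schwarzschild black hole with a static scalar, $\tilde\eta=\partial_r\phi/(64\pi G^2M)$ at $r=2GM$. If $\phi$ vanishes at the horizon, this agrees with the static value announced in \cite{Zhao15}. For instance, $\phi=r^2-2GMr$ gives $1/32\pi G$. For other profiles our expression stays finite, and it vanishes for constant $\phi$.

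As a further check, take an arbitrary $\phi$ on the Schwarzschild horizon. Then $\Pi_{AB}=0$ and $\mu_{Alk}=2\mathcal Kw_A$, so
\begin{equation}
\pi_A=\frac{\mathcal K\,w_A}{8\pi G},\qquad \tau_{AB}=p\,\gamma_{AB}+\frac{\mathcal K\dot\phi}{16\pi G}\,\epsilon_{AB}.
\end{equation}
The divergence of the torque term is $\mathcal K\dot w_A/16\pi G$, which can be moved into the momentum density. The total, $3\mathcal Kw_A/16\pi G$, is the momentum density of \cite{Zhao15}. The anomalous force vanishes here because $\Omega_A=0$.

\subsection{Example: Kerr black hole}
Give the scalar the kinetic term $-(\nabla\phi)^2/32\pi G\lambda$, so that $\Box\phi=-\lambda\,{}^*\!RR/4$. To first order in $\lambda$, we may evaluate \eqref{Hall2} on the Kerr metric. With $m=GM$ and $x=\cos\vartheta$, one has ${}^*\!RR=48m^2\,\mathrm{Im}\,(r-iax)^{-6}$. For every $|a|<m$ we obtain
\begin{equation}\label{Kerr}
\frac{\tilde\eta}{\eta}=-6\lambda m^2\,\mathrm{Im}\,\frac{1}{(r_+-iax)^6}-\frac12\,\partial_x\left[\frac{1-x^2}{r_+^2+a^2x^2}\,\partial_x\phi(r_+,x)\right]+\mathcal O(\lambda^2).
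\end{equation}
Closed forms of the scalar at arbitrary spin are reported in \cite{KerrSen26} and can be inserted here.

To first order in the spin, the scalar is \cite{Yunes09}
\begin{equation}
\phi=\frac{5\lambda a}{8m}\,\frac{x}{r^2}\left(1+\frac{2m}{r}+\frac{18m^2}{5r^2}\right).
\end{equation}
The two terms of \eqref{Kerr} are then $-72/256$ and $29/256$ in units of $\lambda ax/m^5$. Hence
\begin{equation}
\frac{\tilde\eta}{\eta}=-\frac{43}{256}\,\frac{\lambda a}{m^5}\cos\vartheta .
\end{equation}
Evaluating $\kappa\,\partial_r\phi$ directly gives the same number. Rotation alone thus generates a Hall viscosity, with opposite signs on the two hemispheres.

If the scalar also has a uniform time derivative, the fluid feels the anomalous force $-\dot\phi\,\varpi\,\Omega_A/8\pi G$. This is nonzero on a rotating horizon and has no counterpart in spherical symmetry.

\section{Outlook}\label{sect-outl}
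The membrane paradigm of Chern-Simons modified gravity holds exactly on any smooth horizon, at the price of one anomalous force. Three points remain open.

First, we have not proved a nonlinear second law. Equation \eqref{heat} gives the dissipation exactly, but the right-hand side has no evident sign.

Second, the fluid equations are constraints and do not form a closed system. The stress involves $\psi_{AB}$ and $\phi'$, whose evolution is supplied by the remaining field equations.

Third, the Hall viscosity of a black brane is measured at the AdS boundary, but we have not found an asymptotic observable for \eqref{Kerr}. The tidal response of a spinning black hole is a natural place to look.

\appendix
\section{Derivation of equation (\ref{Phisplit})}\label{app-Phi}
For a vector $\xi$ tangent to $\mathcal H$, define the one-forms
\begin{equation}
\alpha=\bm\chi^A(\xi)\,\bm\psi_A,\qquad U_A=i_\xi\mathsf D\bm\chi_A+\mathsf D[\bm\chi_A(\xi)].
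\end{equation}
With the contracted index $A$ suppressed, \eqref{curv} gives
\begin{eqnarray}
\nonumber d\alpha&=&\mathsf D[\bm\chi(\xi)]\wedge\bm\psi+\bm\chi(\xi)\,\mathsf D\bm\psi,\\
\nonumber i_\xi(\bm\psi\wedge X)&=&\bm\psi(\xi)X-\bm\psi\wedge i_\xi\mathsf D\bm\chi+\omega(\xi)\,\bm\psi\wedge\bm\chi+\bm\chi(\xi)\,\omega\wedge\bm\psi,\\
\bm\psi\wedge U&=&\bm\psi\wedge i_\xi\mathsf D\bm\chi+\bm\psi\wedge\mathsf D[\bm\chi(\xi)].
\end{eqnarray}
Adding these three lines to $\omega(\xi)d\omega$ produces $\omega(\xi)F+\bm\chi(\xi)Y+\bm\psi(\xi)X$. Four-forms vanish on $\mathcal H$, so $d\phi\wedge i_\xi(\bm\psi\wedge X)=\xi(\phi)\,\bm\psi\wedge X$. Therefore
\begin{equation}\label{A3}
\Phi(\xi)=\omega(\xi)\mathcal A+\beta\,\xi(\phi)+\langle d\alpha\rangle+\langle\bm\psi^A\wedge U_A\rangle .
\end{equation}

Two consequences of \eqref{bracket} will be used. For any one-form $\alpha$, and for $V_B=V_{BC}dx^C$,
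\begin{eqnarray}
\langle d\alpha\rangle&=&(\partial_v+\theta)(w^A\alpha_A)+D_B\left(\dot\phi\,\epsilon^{BC}\alpha_C-\alpha_vw^B\right),\label{A4}\\
\langle\bm\psi_A\wedge V_B\rangle&=&N_A{}^CV_{BC}.\label{A5}
\end{eqnarray}
In particular, $\langle F\rangle=\mathcal A+\Pi^{AB}\chi_{AB}$. Converting the derivative in \eqref{NPiXi} to $D_v$, we also have in matrix notation
\begin{equation}\label{A6}
\Xi=(D_v+\theta)\Pi+\chi\Pi-\Pi\chi-\chi N .
\end{equation}

For $\xi=l$, the form $\alpha$ vanishes, and $U_A$ has the symmetric components $D_v\chi_{AB}+(\chi^2)_{AB}$. Then \eqref{A5} and \eqref{A6} give
\begin{equation}
\langle\bm\psi^A\wedge U_A\rangle=\Pi^{AB}\left[D_v\chi_{AB}+(\chi^2)_{AB}\right]=(\partial_v+\theta)(\Pi^{AB}\chi_{AB})-\Xi^{AB}\chi_{AB}.
\end{equation}
This is the first line of \eqref{Phisplit}.

For $\xi=\xi^A\partial_A$ with $\dot\xi^A=0$, we have $U_B(l)=0$ and $U_{BC}=\xi^AD_A\chi_{BC}+\chi_{BA}D_C\xi^A$. Equations \eqref{A4} and \eqref{A5} become
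\begin{eqnarray}
\nonumber\langle d\alpha\rangle&=&\xi^A(\partial_v+\theta)\left(\chi_A{}^B\psi_{BC}w^C\right)-D_C\left(\xi^A\chi_{AB}N^{BC}\right),\\
\langle\bm\psi^B\wedge U_B\rangle&=&\xi^A\,\Pi^{BC}D_A\chi_{BC}+N^{BC}\chi_{BA}D_C\xi^A .
\end{eqnarray}
The derivatives of $\xi^A$ cancel in the sum.

The only term not yet in conservation form is $\Pi^{BC}D_A\chi_{BC}$. To treat it, differentiate
\begin{equation}
\sqrt\gamma\,D_B\Pi_A{}^B=\partial_B\left(\sqrt\gamma\,\Pi_A{}^B\right)-\Gamma^C_{AB}\sqrt\gamma\,\Pi_C{}^B
\end{equation}
with respect to $v$. The Christoffel symbols of $\gamma_{AB}$ obey $\dot\Gamma^C_{AB}=D_A\chi_B{}^C+D_B\chi_A{}^C-D^C\chi_{AB}$, and $\Pi$ is symmetric. Hence
\begin{equation}
\Pi^{BC}D_A\chi_{BC}=D_B\left[(\partial_v+\theta)\Pi_A{}^B\right]-(\partial_v+\theta)D_B\Pi_A{}^B .
\end{equation}
Inserting this in \eqref{A3} gives the second line of \eqref{Phisplit}.

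\section{Derivation of equation (\ref{stress})}\label{app-stress}
We have to evaluate $\Xi_{AB}-\frac12\mu_{AlB}$, where $\mu_{AlB}=2\Sigma_{l(AB)}+\Sigma_{ABl}$.

Consider first the symmetric part. The definition of $\Sigma$ gives $\Sigma_{abB}=\epsilon_B{}^C(d\phi\wedge\mathbf R_{ab})(k,l,\partial_C)$. By the pair symmetry of the Riemann tensor,
\begin{equation}
\Sigma_{lAB}=\epsilon_B{}^C\left[\phi'X_A(l,\partial_C)+\dot\phi\,Y_C(l,\partial_A)\right]-w_BF(l,\partial_A).
\end{equation}
From \eqref{curv}, the components needed are
\begin{eqnarray}
\nonumber X_A(l,\partial_C)&=&(D_v-\kappa)\chi_{AC}+(\chi^2)_{AC},\\
\nonumber Y_C(l,\partial_A)&=&(D_v+\kappa)\psi_{CA}+\psi_{CD}\chi^D{}_A-(D_A+\Omega_A)\Omega_C,\\
F(l,\partial_A)&=&\dot\Omega_A-D_A\kappa+\chi_A{}^C\Omega_C .
\end{eqnarray}
The traceless part of $\chi^2$ is $\theta\sigma$. The terms containing $\psi\chi$ and $\chi\Omega$ combine into $\chi N$, and we find
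\begin{eqnarray}
\nonumber-\Sigma_{l(AB)}&=&\phi'(D_v+\theta-\kappa)\tilde\sigma_{AB}+w_{(A}\left(\dot\Omega_{B)}-D_{B)}\kappa\right)+(\chi N)_{(AB)}\\
&&+\,\dot\phi\,(D_v+\kappa)\tilde\psi_{AB}+\dot\phi\,\epsilon_{(A}{}^C\left(D_{B)}+\Omega_{B)}\right)\Omega_C .
\end{eqnarray}
By \eqref{A6}, $\Xi_{(AB)}=(D_v+\theta)\Pi_{AB}-(\chi N)_{(AB)}$, so $\chi N$ cancels in the sum.

Next, $\Pi_{AB}=\Omega_{(A}w_{B)}+\dot\phi\,\tilde\psi_{AB}$. We use the two-dimensional identity
\begin{equation}
w_{(A}\sigma_{B)C}\Omega^C+\Omega_{(A}\epsilon_{B)}{}^C\sigma_{CD}D^D\phi=-\left(\Omega^CD_C\phi\right)\tilde\sigma_{AB},
\end{equation}
which is checked in an orthonormal frame aligned with $D_A\phi$. It gives
\begin{equation}
(D_v+\theta)\left[\Omega_{(A}w_{B)}\right]=\dot\Omega_{(A}w_{B)}+\Omega_{(A}\epsilon_{B)}{}^CD_C\dot\phi+\left(\Omega^CD_C\phi\right)\tilde\sigma_{AB}.
\end{equation}
Collecting terms, we obtain the first three lines of \eqref{stress}.

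For the antisymmetric part, the Gauss equation reads
\begin{equation}
\tfrac12\epsilon^{AB}\mathbf R_{AB}=\mathcal F+\epsilon^{AB}\bm\chi_A\wedge\bm\psi_B,
\end{equation}
where $\mathcal F$ is the curvature of $\mathsf D$ and $\frac12\epsilon^{AB}\mathcal F_{AB}=\mathcal K$. The symmetry $R_{CDlB}=R_{lBCD}$ and the expression for $X_B$ give $\mathcal F_{vB}=-\epsilon^{CD}D_C\chi_{DB}$. Thus
\begin{equation}
\langle\mathcal F\rangle=\dot\phi\,\mathcal K-(D^A\phi)\left(D^B\chi_{AB}-D_A\theta\right).
\end{equation}
From \eqref{bracket}, \eqref{A5} and \eqref{A6},
\begin{equation}
-\tfrac12\epsilon^{AB}\mu_{AlB}=\langle\mathcal F\rangle-\epsilon^{AB}\chi_{AC}N_B{}^C,\qquad \epsilon^{AB}\Xi_{AB}=\epsilon^{AB}\chi_{AC}N_B{}^C .
\end{equation}
Hence $8\pi G\,\tau_{[AB]}=\frac12\langle\mathcal F\rangle\epsilon_{AB}$, which is the last line of \eqref{stress}.

\end{document}
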